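\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Vlo}{\underline V}
\newcommand{\Vup}{\overline V}

\begin{document}

\title{Repeated games with limited memory:\\ automata that react beat the rate-distortion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinitely repeated zero-sum games between an automaton with $k$ states and an automaton with $2^{\theta k}$ states. When the small automaton ignores its opponent, the limit value is given by a rate-distortion formula. We show that this formula is false for general automata. In matching pennies with $\theta=1-\eta$ and $\eta$ small, it predicts that the large automaton errs with frequency about $\eta/\log(1/\eta)$. We prove that the true frequency lies between $\eta/(7\log\log(1/\eta))$ and $80\eta$. For small $\theta$, the gain predicted for the large automaton is correct up to a factor of order $\sqrt{\log(1/\theta)}$. In some games, the formula also misplaces the size at which the large automaton does as well as a clairvoyant player.
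\end{abstract}

\section{Introduction}

A player who follows a fixed program can be exploited by an opponent with more memory. In repeated zero-sum games played by finite automata, the required advantage is exponential. Suppose that player 1 has $k$ states and player 2 has $m$. If $(\log m)/k$ is small, the extra memory is almost worthless (Ben-Porath, 1993). If $(\log m)/k$ is large, it is as good as seeing each move in advance (Neyman, 1997; Neyman and Spencer, 2010). The problem of the intermediate range, where $(\log m)/k$ tends to a constant $\theta$, goes back to Neyman (1997).

The literature offers one candidate for the value in this range. Player 2 can store a codebook of $2^{\theta k}$ sequences and play the one that best fits the cycle of player 1. This amounts to receiving $\theta$ bits of information per stage, and leads to a rate-distortion formula. The formula is always a lower bound (Neyman, 2008). It is exact when player 1 is \emph{oblivious}, meaning that his transitions do not depend on what his opponent does (Neyman, 2008; Peretz, 2013).

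We ask two questions. Does the formula remain exact when player 1 can react? If not, how large is the error?

The answer to the first question is no, already in matching pennies. Near the threshold $\theta=1$, a reactive automaton obtains an unbounded multiple of the predicted payoff. For the second question, we find the order of the value at both ends of the range, up to slowly varying factors. We do not find the value itself.

Our use of random codebooks parallels the analysis of persuasion by Le Treust and Tomala (2019). There, a random codebook whose rate slightly exceeds an information cost produces a desired joint behavior. A count of entropy then determines what a Bayesian observer believes at most stages. Here the memory of player 2 plays the role of the communication capacity, and we control beliefs in two opposite ways. For the lower bound, player 1 acts as an information designer and keeps his opponent uncertain about his current state. For the upper bound at small $\theta$, an entropy count shows that a Bayesian opponent predicts well unless the codebook has already found a profitable cycle.

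\subsection{Motivating example}

Each day a smuggler crosses a border at one of two posts, and an inspector guards one of them. The smuggler repeats a secret random schedule of $k$ days. The inspector has $2^{\theta k}$ states and wants to miss him as rarely as possible.

To never miss, she must be ready for all $2^k$ schedules. If she accepts $e$ misses per cycle, each of her guesses covers $\binom ke$ schedules. Accepting one miss every $R$ days thus saves about $\log R$ bits per miss. This is why the formula predicts so few misses when $\theta$ is slightly below one.

Now suppose that the smuggler reacts. After a day on which he is missed, he goes back to an earlier day of the schedule, fixed secretly in advance among $R$ recent days. The inspector has already seen that part of the schedule, but she does not know where he has resumed. Guessing the place costs $\log R$ bits, which cancels her saving. She could try to locate him by observation, but further misses send him back again. Our main result shows that she has no much better option.

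\subsection{Related literature}

Ben-Porath (1993) and Neyman (1997) established the two extreme regimes. Neyman and Spencer (2010) showed that a size of about $\min\{|A|,|B|\}^k$ suffices for clairvoyance, where $A$ and $B$ are the action sets. Makarov (2020) located the threshold for matching pennies at $2^k$, up to a polynomial factor. The device of testing candidate cycles one after another, used in Lemma \ref{lem:codebook}, comes from this literature. The closest works are Neyman (2008) and Peretz (2013), discussed above. We know of no earlier bound that improves on the formula, and of no earlier upper bound below $1/2$ for reactive automata in matching pennies with $\theta<1$.

Entropy bounds on what an automaton can hide are due to Neyman and Okada (1999). Gossner and Hern\'andez (2003) use reactions to the opponent to save states in a coordination problem. Our predictor is a standard Bayesian mixture (Cesa-Bianchi and Lugosi, 2006), with a switching prior in the spirit of Herbster and Warmuth (1998).

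\medskip
Section \ref{sec:model} presents the model and Section \ref{sec:results} the results. Section \ref{sec:example} compares several automata. Section \ref{sec:beyond} treats the threshold for clairvoyance, and Section \ref{sec:conclusion} concludes. The proofs of the results of Section \ref{sec:results} are in the Appendix.

\section{Model}\label{sec:model}

\subsection{The repeated game}

The stage game has finite action sets $A$ and $B$ and a payoff $g:A\times B\to\mathbb R$. Player 1 (he) maximizes and player 2 (she) minimizes. Except in Section \ref{sec:beyond}, the game is \emph{matching pennies}: $A=B=\{0,1\}$ and $g(a,b)=\mathbf 1\{a\ne b\}$. A stage is a \emph{match} if $a=b$ and a \emph{miss} otherwise.

An automaton for player 1 consists of a finite set of states, an initial state, an action for each state, and a next state for each pair of a state and an action of player 2. It is \emph{oblivious} if the next state does not depend on that action. Automata for player 2 are defined symmetrically. Two automata generate an eventually periodic play, and the payoff is the long-run average of $g$.

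\subsection{The value}

\begin{definition}
Let $V(k,m)$ be the value, in mixed strategies, when player 1 chooses an automaton with at most $k$ states and player 2 an automaton with at most $m$ states. For $\theta\ge0$, let
\[
\Vlo(\theta)=\liminf_{k\to\infty}V(k,\lfloor2^{\theta k}\rfloor),\qquad
\Vup(\theta)=\limsup_{k\to\infty}V(k,\lfloor2^{\theta k}\rfloor).
\]
\end{definition}

Both functions are nonincreasing. Throughout, $\log$ has base 2 and $\ln$ is the natural logarithm.

\subsection{The formula with an information constraint}

\begin{definition}
For $\theta\ge0$, let
\[
\Phi(\theta)=\max_{p\in\Delta(A)}\ \min\big\{\E\, g(a,b):\ a\sim p,\ I(a;b)\le\theta\big\},
\]
where the minimum is over joint distributions of $(a,b)$ and $I$ is the mutual information.
\end{definition}

The inner problem is the splitting problem of Le Treust and Tomala (2019) with aligned interests. Player 2 splits the prior $p$ into posteriors, lowers its entropy by at most $\theta$, and plays a best reply.

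Let $h$ be the binary entropy function, with inverse $h^{-1}:[0,1]\to[0,\frac12]$. In matching pennies,
\[
\Phi(\theta)=h^{-1}(1-\theta)\qquad(0\le\theta\le1).
\]
Indeed, flipping $a$ with probability $d$ gives $I(a;b)\le1-h(d)$ for every $p$, and Fano's inequality gives the converse for the uniform $p$ (Cover and Thomas, 2006). Consequently,
\[
\Phi(1-\eta)\sim\frac{\eta}{\log(1/\eta)}\quad(\eta\to0),
\qquad
\frac12-\Phi(\theta)\sim\sqrt{\frac{\theta\ln2}{2}}\quad(\theta\to0).
\]

\section{Results}\label{sec:results}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Consider matching pennies.
\begin{enumerate}
\item For all sufficiently small $\eta>0$,
\[
\frac{\eta}{7\log\log(1/\eta)}\le\Vlo(1-\eta)\le\Vup(1-\eta)\le80\,\eta .
\]
In particular, $\Vlo(\theta)/\Phi(\theta)\to\infty$ as $\theta\uparrow1$.
\item For all sufficiently small $\theta>0$,
\[
\frac12-\sqrt{\frac{\theta\ln 2}{2}}\le\Vlo(\theta)\le\Vup(\theta)\le\frac12-\frac1{60}\sqrt{\frac{\theta}{\log(1/\theta)}} .
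\]
\end{enumerate}
\end{theorem}

The lower bound in the second point is the known bound $\Vlo\ge\Phi$. The other three bounds are new.

\subsubsection{Sketch of proof}

\paragraph{First point, lower bound.} The states of player 1 form a cycle, cut into blocks of length $R$. A match moves him one step forward. A miss sends him to a secret state of the previous block. To miss less than once every $3R$ stages, player 2 must travel around the whole cycle with few misses.

After the first miss at a given state, her belief about the landing point is uniform. Her next guesses fit only a few landing points. For all the others she soon misses at another fresh state, and her belief is uniform again. A supermartingale turns this into a bound on her probability of completing a tour. A union bound over her $m$ states concludes.

\paragraph{First point, upper bound.} Follow the path on which player 2 never misses. A miss on this path closes a long cycle, jumps ahead, or goes back by fewer than $R$ steps. In each case she can save about one bit for every $R$ states.

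\paragraph{Second point.} Player 2 uses a Bayesian predictor with short memory, and a codebook improves her probability of a match by $\alpha$ at a cost of order $\alpha^2$ bits per stage. If player 1 returns to a state after a long time, she has found a profitable cycle. Otherwise, each state is visited only within a short window. The actions of player 1 then have a description of length $O(k\log(1/\alpha))$. Over a longer horizon her beliefs must be accurate, and this also yields a profitable cycle.

\subsubsection{Implications}

\paragraph{Reacting has value.} Oblivious automata guarantee only $\Phi(\theta)$ in the limit (Section \ref{sec:example}). They are therefore not asymptotically optimal when $\theta$ is close to one. Our constants are not optimized, so the interval on which we prove this is short. For instance, Proposition \ref{prop:bounds} with $R=2^{44}$ gives $\Vlo(\theta)\ge1/(3R)>\Phi(\theta)$ at $\theta=1-15/R$.

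\paragraph{Reacting has limits.} We have $\Vup(\theta)<1/2$ for every $\theta>0$, and $\Vup(\theta)\to0$ as $\theta\uparrow1$. So every exponential advantage in memory pays, and the value has no jump at the threshold.

\subsection{Codebooks of closed walks}

A \emph{plan} of horizon $T$ and width $N$ is a randomized strategy of player 2 for $T$ stages. It depends only on the date and on a memory with $N$ values, which is updated after each stage, possibly at random. Let $q_t$ be the state of player 1 at stage $t$. The play \emph{contains a $d$-loop} if there are dates $t_1<t_2\le T+1$ such that $q_{t_1}=q_{t_2}$ and at most $d(t_2-t_1)$ of the stages $t_1,\dots,t_2-1$ are misses.

\begin{lemma}\label{lem:codebook}
Suppose that a plan of horizon $T$ and width $N$ produces a $d$-loop with probability at least $\pi$ against every automaton with at most $k$ states. Then
\[
V(k,m)\le d+e^{-k}\qquad\text{whenever}\qquad m\ge 2kN^2(T+1)^4/\pi .
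\]
\end{lemma}

Thus $\log(1/\pi)$ is the information cost of a loop, and a random codebook of slightly larger rate contains one. Theorem \ref{thm:main} follows from three explicit bounds.

\begin{proposition}\label{prop:bounds}
Consider matching pennies.
\begin{enumerate}
\item Let $R\ge8$ be an integer and $\ell=\lceil2\log R\rceil$. If $\theta<1-(8+\log\ell)/R$, then $\Vlo(\theta)\ge1/(3R)$.
\item Let $R\ge2$ be an integer. If $\theta>1-1/(40R)$, then $\Vup(\theta)\le1/R$.
\item Let $\alpha>0$ be small enough and $w=\lceil\alpha^{-3}\rceil$. If $\theta>800\,\alpha^2\ln w$, then $\Vup(\theta)\le(1-\alpha)/2$.
\end{enumerate}
\end{proposition}

\section{Illustrating example}\label{sec:example}

In this section player 1 arranges $k$ states in a cycle, draws their actions independently and uniformly, and moves forward after each match. We vary what he does after a miss.

\subsection{No reaction}

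Suppose that he moves forward after a miss too, and let $d<1/2$. Fix the state of player 2 at the start of a period. Her misses during that period are independent fair coin flips. So there are at most $dk$ of them with probability at most $2^{-k(1-h(d))}$. If $\theta<1-h(d)$, then with probability tending to one this happens for none of her states. This proves Neyman's bound $\Vlo(\theta)\ge\Phi(\theta)$.

Conversely, an oblivious automaton enters a cycle of length at most $k$. Uniform guessing produces a $d$-loop on that cycle with probability at least $2^{-k(1-h(d))-O(\log k)}$. The proof of Lemma \ref{lem:codebook} then shows that oblivious automata guarantee no more than $\Phi(\theta)$ in the limit.

\subsection{Starting over}

Suppose that a miss sends him back to the initial state. Then $R-1$ matches followed by a miss form a $1/R$-loop, and uniform guessing finds it with probability $2^{-R}$. An opponent of polynomial size therefore exploits him. Long jumps backward create cheap loops.

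\subsection{Short secret jumps}

Suppose that a miss sends him back by a secret distance, drawn for each state uniformly in $\{0,\dots,R-1\}$. Let player 2 guess this distance after each miss and replay the actions she has just seen. She completes a tour with $e$ misses and no wrong guess of a distance with probability about $2^{-k}\binom keR^{-e}$. Summing over $e$ gives $2^{-k}(1+1/R)^k$. Her saving is of order $k/R$ bits, against $(k/R)\log R$ in the oblivious case.

This computation concerns a single plan. Appendix \ref{app:lower} treats all strategies, for a block version of this automaton.

\section{Beyond matching pennies}\label{sec:beyond}

A clairvoyant player 2 holds player 1 to the pure maxmin $\max_a\min_bg(a,b)$. In matching pennies, the formula correctly predicts that this level is reached at $\theta=1$. In other games even this prediction fails.

\begin{theorem}
There are a game with $|A|=3$ and $|B|=2$, and an interval of values of $\theta$, on which $\Phi(\theta)$ equals the pure maxmin while $\Vlo(\theta)$ is strictly larger.
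\end{theorem}

\begin{proof}
Add to matching pennies an action $*$ of player 1 that pays $v=1/(4R)$ whatever player 2 does. The pure maxmin is $v$, and $\Phi\ge v$.

Given any $p$, let $b$ be uniform when $a=*$, and otherwise let $b$ be $a$ flipped with probability $v$. The expected payoff is $v$ and $I(a;b)\le1-h(v)$. Hence $\Phi(\theta)=v$ for $\theta\ge1-h(v)$.

Player 1 may ignore the new action, so the first point of Proposition \ref{prop:bounds} gives $\Vlo(\theta)\ge1/(3R)>v$ for $\theta<1-(8+\log\ell)/R$. For large $R$ we have $h(v)\ge\log(4R)/(4R)>(8+\log\ell)/R$, so the two ranges overlap.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The rate-distortion formula is not the value of the game between an automaton and an exponentially larger one. It counts the information stored in the actions of the small automaton. It omits the information stored in the transitions, which can make mistakes costly. Several questions remain.

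\begin{enumerate}
\item \emph{The order near the threshold.} The factor $\log\log(1/\eta)$ comes from a worst-case treatment of repeated misses at the same state. We expect the value to be of order $\eta$.
\item \emph{The order for small memories.} We do not know whether the formula is asymptotically exact as $\theta\to0$.
\item \emph{General games.} Our upper bounds are proved for matching pennies only. The exact threshold for clairvoyance in a general game is not determined here.
\end{enumerate}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ben-Porath, E. (1993): ``Repeated games with finite automata,'' \emph{Journal of Economic Theory}, 59, 17--32.

Cesa-Bianchi, N. and G. Lugosi (2006): \emph{Prediction, Learning, and Games}, Cambridge University Press.

Cover, T. M. and J. A. Thomas (2006): \emph{Elements of Information Theory}, 2nd ed., Wiley.

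Gossner, O. and P. Hern\'andez (2003): ``On the complexity of coordination,'' \emph{Mathematics of Operations Research}, 28, 127--140.

Herbster, M. and M. K. Warmuth (1998): ``Tracking the best expert,'' \emph{Machine Learning}, 32, 151--178.

Le Treust, M. and T. Tomala (2019): ``Persuasion with limited communication capacity,'' \emph{Journal of Economic Theory}, 184, 104940.

Makarov, V. (2020): ``Playing odds and evens with finite automata,'' arXiv:2005.04486.

Neyman, A. (1997): ``Cooperation, repetition, and automata,'' in \emph{Cooperation: Game-Theoretic Approaches}, ed. by S. Hart and A. Mas-Colell, Springer, 233--255.

Neyman, A. (2008): ``Learning effectiveness and memory size,'' Discussion Paper 476, Center for the Study of Rationality, Hebrew University of Jerusalem.

Neyman, A. and D. Okada (1999): ``Strategic entropy and complexity in repeated games,'' \emph{Games and Economic Behavior}, 29, 191--223.

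Neyman, A. and J. Spencer (2010): ``Complexity and effective prediction,'' \emph{Games and Economic Behavior}, 69, 165--168.

Peretz, R. (2013): ``Learning cycle length through finite automata,'' \emph{Mathematics of Operations Research}, 38, 526--534.

\endgroup

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:codebook}}

Draw all the random choices of the plan in advance, independently for each date and memory value. This gives a deterministic plan. A \emph{trial} consists of such a draw, a uniform pair $t_1<t_2\le T+1$, and a uniform memory value $z$.

In a trial, player 2 first plays the dates $1,\dots,t_1-1$ of the plan. She then repeats the following round: set the memory to $z$, play the dates $t_1,\dots,t_2-1$, and count the misses. She abandons the trial after any round with more than $d(t_2-t_1)$ misses. A trial needs at most $N(T+1)^2$ states, and a trial that is never abandoned gives a payoff of at most $d$.

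Suppose that $(t_1,t_2)$ delimits a $d$-loop of the drawn plan and that $z$ is its memory at date $t_1$. Then all rounds are identical and the trial is never abandoned. Whatever the state of player 1 at the start of the trial, this has probability at least $\pi'=\pi/(N(T+1)^2)$.

Player 2 draws $\lceil k/\pi'\rceil$ independent trials and runs them in order. If she abandons the last one, she starts it again. This takes at most $2kN^2(T+1)^4/\pi$ states. Each trial is independent of the state in which it starts. So against any automaton, all trials are abandoned with probability at most $e^{-k}$. \qed

\subsection{Proof of Proposition \ref{prop:bounds}, point 1}\label{app:lower}

Discarding fewer than $R$ states, we may assume that $k=KR$.

\subsubsection{The random automaton}

Call a binary word of length $R$ \emph{good} if its subwords of $\ell$ consecutive letters are pairwise distinct. In a uniform word, two given subwords coincide with probability $2^{-\ell}$, even if they overlap. So a uniform word is good with probability at least $1-\binom R22^{-\ell}\ge1/2$.

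The states are $\mathbb Z/k\mathbb Z$, cut into $K$ blocks of $R$ consecutive states. The actions $x_q$ on each block form a uniform good word. After a match at $q$, the next state is $q+1$. After a miss at $q$, it is $J_q$, a uniform state of the preceding block. All these draws are independent and are made once, before play.

Fix an automaton of player 2 with $m$ states. We lift the position of player 1 to $\mathbb Z$: a match adds one to it, and a miss lowers its block index by one.

\subsubsection{Reduction to one tour}

Start player 2 in some state and player 1 at the first state of some block, labelled as position $0$. Call this pair \emph{successful} if the play reaches position $k$ with at most $K$ misses and without visiting a negative position.

\begin{claim}\label{cl:tour}
If the payoff is below $1/(3R)$, one of the $mK$ pairs is successful.
\end{claim}

\begin{proof}
Let $Y_t$ be the lifted block index after $t$ stages minus the number $e_t$ of misses so far. A miss lowers the position by at most $2R-1$, so $Y_t\ge Y_0+t/R-3e_t-1$. Hence $Y_t\to\infty$.

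Consider the last date at which $Y$ is minimal. The next stage raises $Y$, so it is a match that enters the first state of a block. From that point on, the number of blocks gained is always at least the number of misses made. The pair of states at that point is therefore successful.
\end{proof}

\subsubsection{Control of the beliefs}

Fix a pair, and stop the play when it reaches position $k$ or a negative position. Let $\prob_0$ be the law under which the $x_q$ are independent fair bits and the $J_q$ are as above. Let $G$ be the event that all blocks are good. Since $\prob_0(G)\ge2^{-K}$,
\begin{equation}\label{eq:cond}
\prob(\text{success})\le2^K\,\prob_0(\text{success}\cap G).
\end{equation}

We work under $\prob_0$. We reveal $x_q$ at the first visit to $q$, and $J_q$ at the first miss at $q$. The state of player 2 is a function of what has been revealed.

A miss is \emph{new} if it is the first one at its state. A new miss is \emph{unlucky} if the next miss is also new and occurs in the landing block. Otherwise it is \emph{lucky}.

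\begin{claim}\label{cl:lucky}
Condition on the history up to a new miss, before its jump is revealed. Suppose that the landing block has a nonnegative index, is good, and contains $s$ states at which a miss has already occurred. Then the miss is lucky with probability at most $\ell(1+s)/R$.
\end{claim}

\begin{proof}
The actions on the landing block have all been revealed, and the landing point $p$ is uniform on it. As long as player 2 keeps matching, her next $\ell$ guesses form a word $\gamma$ determined by her current state.

At most $\ell-1$ points $p$ are too close to the end of the block to start a subword of length $\ell$. At most one point starts the subword $\gamma$, because the block is good. From any other $p$, the next miss occurs in $\{p,\dots,p+\ell-1\}$, inside the block. It is new unless this set contains one of the $s$ states, which happens for at most $\ell s$ points $p$.
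\end{proof}

\subsubsection{The supermartingale}

For $0\le q<k$, \emph{phase $q$} runs from the first arrival at $q$ to the first arrival at $q+1$. Let $j$ be the block of $q$. Let $s_i(q)$ be the number of states of block $i$ at which a miss occurred before phase $q$, with $s_i(q)=0$ for $i<0$. Put
\[
w_q=\frac1R\Big(2+\sum_{i\ge1}2^{1-i}s_{j-i}(q)\Big).
\]
Let $N_q$ be the number of misses in phase $q$. Set $W_q=(2\ell)^{-N_q}$ if the phase is completed and the blocks $0,\dots,j-1$ are good, and $W_q=0$ otherwise.

\begin{claim}\label{cl:phase}
Given the history at the start of phase $q$, the expectation of $W_q$ is at most $(1+w_q)/2$.
\end{claim}

\begin{proof}
We may assume that the blocks $0,\dots,j-1$ are good. The bit $x_q$ is fair and independent of the guess. So with probability $1/2$ the phase ends at once and $W_q=1$. Otherwise it starts with a new miss, and we condition on this.

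Every miss of the phase lands in a block before $j$, and the phase cannot end while the play is in such a block. Hence, if the phase is completed, its last new miss is lucky. If this is the $n$-th miss of the phase, then $W_q\le(2\ell)^{-n}$.

The $n$-th miss lands in one of the blocks $j-1,\dots,j-n$. That block contains at most $n-1+\sum_{i\le n}s_{j-i}(q)$ states with an earlier miss. By Claim \ref{cl:lucky} and a sum over $n$, the conditional expectation of $W_q$ is at most
\[
\sum_{n\ge1}(2\ell)^{-n}\,\frac{\ell}{R}\Big(n+\sum_{i=1}^ns_{j-i}(q)\Big)
\le\frac1R\sum_{n\ge1}2^{-n}\Big(n+\sum_{i=1}^ns_{j-i}(q)\Big)=w_q .\qedhere
\]
\end{proof}

Let $Z=\prod_{q=0}^{k-1}2W_q/(1+w_q)$, with $Z=0$ if some phase is not completed. Claim \ref{cl:phase} gives $\E_0Z\le1$.

On the event $\text{success}\cap G$ we have $\sum_qN_q\le K$. Let $s_i$ be the final number of states of block $i$ with a miss, so that $\sum_is_i\le K$. Each block has $R$ phases, hence
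\[
\sum_qw_q\le2K+\sum_j\sum_{i\ge1}2^{1-i}s_{j-i}\le4K .
\]
Thus $Z\ge2^k(2\ell)^{-K}e^{-4K}$ on this event. Markov's inequality, \eqref{eq:cond} and Claim \ref{cl:tour} give
\[
\prob\Big(\text{payoff}<\frac1{3R}\Big)\le mK\,2^{-k}\,(4e^4\ell)^K\le mK\,2^{-k+K(8+\log\ell)} .
\]
For $m\le2^{\theta k}$, this tends to zero uniformly over the automata of player 2. Since payoffs are nonnegative, $\Vlo(\theta)\ge1/(3R)$. \qed

\subsection{Proof of Proposition \ref{prop:bounds}, point 2}

Let $k$ be large, $H=\lfloor k/(5R)\rfloor$ and $S=\lfloor H/8\rfloor$. We use two plans of horizon $2k$.

The \emph{uniform plan} guesses at random. It follows any given sequence of $L$ matches and misses with probability $2^{-L}$.

The \emph{replay plan} also guesses at random, and stores the last $R$ actions observed while guessing. After a miss, it draws $j$ uniformly in $\{0,\dots,R-1\}$ and plays the last $j+1$ stored actions in order. It then resumes guessing. Its width depends only on $R$.

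We show that against any automaton, one of these plans produces a $1/R$-loop with probability at least $2^{S-k}$. Player 2 chooses between them with a fair coin. Since $S/k\to1/(40R)$, Lemma \ref{lem:codebook} then proves the result.

\subsubsection{The main path and its detours}

Let $u_0,u_1,\dots$ be the states visited when every stage is a match. Let $u_n=u_\mu$, with $\mu<n$, be the first repetition. If $n\le k-S$, the uniform plan closes this cycle with probability at least $2^{S-k}$. So assume that $n>k-S\ge0.98k$. Then fewer than $S$ states lie off the \emph{main path} $u_0,\dots,u_{n-1}$.

Let $I$ be an interval of $HR$ indices, cut into $H$ \emph{groups} of $R$ consecutive indices. It starts at $0$ if $\mu\ge k/2$, and at $\lceil0.7k\rceil$ otherwise. Thus either $I\subset[0,\mu)$ or $I\subset[\mu+k/5,n)$.

For $i\in I$, the \emph{detour} from $i$ is a miss at $u_i$ followed by matches until the main path is reached, at an index $r(i)<n$. There are three types of indices.
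\begin{itemize}
\item $i$ is a \emph{shortcut} if $r(i)>i$.
\item $i$ is a \emph{setback} if $r(i)\le i$ and the cycle formed by $u_{r(i)},\dots,u_i$ and the detour has length at most $R$.
\item Otherwise $i$ is an \emph{exit}. Either that cycle is longer than $R$, or the detour enters a cycle of matches off the main path.
\end{itemize}
If there is an exit, following the main path to it and taking its detour gives a $1/R$-loop within $0.9k+S+2\le k-S$ stages. The uniform plan then suffices. So assume that there is no exit.

The plays built below follow the main path, take at most one detour in each group, and end when the final cycle closes. Each contains a $1/R$-loop. If $I\subset[0,\mu)$, the final cycle has no miss. Otherwise the closed walk from $u_\mu$ to $u_n=u_\mu$ has length at least $k/5$ and at most $H\le k/(5R)$ misses.

\subsubsection{At least $H/2$ groups contain a shortcut}

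Pick one shortcut in each such group and scan them from left to right. Keep the first. Keep a later one if its index is at least the return index of the last one kept. For a kept $i$, let $\sigma_i$ be the number of indices of $I$ strictly between $i$ and $r(i)$. Every discarded shortcut is one of these indices, so $\sum_{i\text{ kept}}(1+\sigma_i)\ge H/2$.

For a subset $E$ of the kept shortcuts, consider the play that takes exactly these detours and otherwise matches until a state repeats. A state off the main path determines its return index, so different detours in $E$ share no such state. The play thus visits distinct states until the final cycle closes, and it avoids the skipped indices of $I$. Its length is at most $k-\sum_{i\in E}\sigma_i$.

Different subsets give disjoint events. The uniform plan therefore succeeds with probability at least
\[
2^{-k}\prod_{i\text{ kept}}(1+2^{\sigma_i})\ge2^{-k}\prod_{i\text{ kept}}2^{(1+\sigma_i)/2}\ge2^{-k+H/4}\ge2^{S-k}.
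\]

\subsubsection{More than $H/2$ groups contain only setbacks}

A state off the main path with return index $r$ can lie on the detour of a setback $i$ only if $r\le i<r+R$. So it affects at most two groups. Hence at least $H/2-2S\ge S$ groups consist of setbacks whose miss leads directly to some $u_r$ with $i-R<r\le i$.

Let $E$ contain at most one index from each of these groups. With probability $2^{-n}R^{-|E|}$, the replay plan misses exactly at the first visits to the indices of $E$ and draws $j=i-r(i)$ each time. It then reaches $u_n$ within $n+RH\le2k$ stages. Summing over $E$, each group contributes a factor $1+R\cdot R^{-1}=2$. The probability of success is at least $2^{S-n}\ge2^{S-k}$. \qed

\subsection{Proof of Proposition \ref{prop:bounds}, point 3}

Put $\beta=e^{-1/(8\alpha)}$. We take $\alpha\le0.04$ small enough that
\begin{equation}\label{eq:small}
\frac{6\ln w}{w}\le\alpha,\qquad\frac{\ln(4w)}{w}\le0.01,\qquad12\beta\ln w\le0.01 .
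\end{equation}
The horizon $n$ is the smallest multiple of $w$ that is at least $100k\ln w$. Time is cut into \emph{windows} of $w$ stages.

\subsubsection{The Bayesian plan}

In each window, player 2 forgets the past and adopts the following prior on her opponent. A number $s$ is uniform in $\{1,\dots,w\}$. The opponent is an automaton with states $1,\dots,s$ and initial state $1$, whose actions and transitions are independent and uniform. Before each stage, with probability $1/w$, it is replaced by fair coin flips for the rest of the window.

She draws her action from her posterior belief about his next action. This plan has width at most $4^w$. Fix the true automaton, and let $p_t>0$ be the probability that this belief assigns to his true action at stage $t$. It is also the conditional probability of a match.

Two bounds hold along every play. First, after any history the coin flips have posterior probability at least $1/w$. So for every interval $D$ contained in a window,
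\begin{equation}\label{eq:safe}
\sum_{t\in D}\ln(2p_t)\ge-\ln w .
\end{equation}

Second, suppose that player 1 visits $s$ distinct states in a window $D$, and number them in order of first visit. Consider the event that the model has $s$ states, copies their actions and the transitions used between them, and is never replaced. Its prior probability is at least $w^{-1}2^{-s}s^{-2s}(1-1/w)^w\ge(4w)^{-1}w^{-3s}$. Hence
\begin{equation}\label{eq:learn}
\sum_{t\in D}\ln(2p_t)\ge w\ln2-\ln(4w)-3s\ln w .
\end{equation}

\subsubsection{The information cost}

Let $\prob$ be the law of the play under this plan. Let $\prob^*$ be the law under which stage $t$ is a match with conditional probability $p_t^*$, where $p_t^*=p_t+\alpha$ if $p_t\in[\frac14,\frac34]$ and $p_t^*=p_t$ otherwise.

At each stage, the likelihood ratio of $\prob^*$ to $\prob$ has conditional second moment at most $1+16\alpha^2/3\le2^{8\alpha^2}$ under $\prob$. By the Cauchy--Schwarz inequality, every event $F$ satisfies
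\begin{equation}\label{eq:change}
\prob(F)\ge\prob^*(F)^2\,2^{-8\alpha^2n}.
\end{equation}

The function $p-\frac12-\frac12\ln(2p)$ is nonnegative, and it exceeds $0.04$ outside $[\frac14,\frac34]$. Therefore
\begin{equation}\label{eq:gain}
p_t^*-\tfrac12\ge\alpha+\tfrac12\ln(2p_t).
\end{equation}

\subsubsection{Finding a loop}

Let $c_t$ be the indicator of a match. Call a date $t\le n$ \emph{regular} if
\[
\sum_{u=t}^{t+L-1}(c_u-p_u^*)\ge-\frac{\alpha L}{4}\qquad\text{for all }L\ge w\text{ with }t+L\le n+1 .
\]
By Hoeffding's lemma, $\exp\big(-\alpha\sum_{u=t}^{t+L-1}(c_u-p_u^*)-\alpha^2L/8\big)$ is a supermartingale in $L$ under $\prob^*$. If $t$ is not regular, it exceeds $e^{\alpha^2w/8}\ge1/\beta$ for some $L$. By the maximal inequality, this has probability at most $\beta$.

So with $\prob^*$-probability at least $1/2$, date $1$ is regular and at most $4\beta n$ dates are irregular. We show that the play then contains a $\frac{1-\alpha}2$-loop.

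\emph{Case 1: $q_t=q_{t+L}$ for some regular $t$ and some $L\ge w$.} The $L$ stages meet at most $3L/w$ windows. By \eqref{eq:gain}, \eqref{eq:safe} and \eqref{eq:small},
\[
\sum_{u=t}^{t+L-1}\Big(c_u-\frac12\Big)\ge\alpha L-\frac{\alpha L}4-\frac{3L\ln w}{2w}\ge\frac{\alpha L}2 .
\]
These stages form the required loop.

\emph{Case 2: there is no such return.} Then the regular visits to any state lie in at most two windows. The numbers of distinct states visited in the windows therefore sum to at most $2k+4\beta n$. Date $1$ is regular, so \eqref{eq:gain}, \eqref{eq:learn} and \eqref{eq:small} give
\[
\sum_{t=1}^n\Big(c_t-\frac12\Big)\ge\frac12\Big(n\ln2-\frac nw\ln(4w)-3(2k+4\beta n)\ln w\Big)\ge0.3\,n .
\]
Thus there are at most $0.2n$ misses.

Starting from date $1$, go to the last visit to the current state, set aside one stage, and repeat. Each repetition starts from a new state, so at most $k$ stages are set aside. The other stages, at least $0.8n$ of them, are partitioned into intervals that begin and end in the same state. One of these intervals is a $\frac14$-loop, hence a $\frac{1-\alpha}2$-loop.

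By \eqref{eq:change}, the plan produces a $\frac{1-\alpha}2$-loop with probability at least $2^{-8\alpha^2n-2}$. Since $n/k\to100\ln w$, Lemma \ref{lem:codebook} concludes. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Point 1.} Let $\Lambda=\log\log(1/\eta)$ and $R=\lceil2\Lambda/\eta\rceil$. As $\eta\to0$ we have $\log\ell=\Lambda+O(1)$, so $(8+\log\ell)/R<\eta$ for small $\eta$. The first point of Proposition \ref{prop:bounds} gives $\Vlo(1-\eta)\ge1/(3R)\ge\eta/(7\Lambda)$.

For the upper bound, let $\eta<1/160$ and $R=\lceil1/(40\eta)\rceil-1$. Then $1/(40R)>\eta$ and $R\ge1/(80\eta)$. The second point of Proposition \ref{prop:bounds} gives $\Vup(1-\eta)\le80\eta$.

\emph{Point 2.} Section \ref{sec:example} shows that $\Vlo\ge\Phi$, and Pinsker's inequality gives $\Phi(\theta)\ge\frac12-\sqrt{\theta\ln2/2}$.

For the upper bound, let $\alpha=\frac1{30}\sqrt{\theta/\log(1/\theta)}$. As $\theta\to0$, we have $800\,\alpha^2\ln w\sim(\frac43\ln2)\,\theta$. Since $\frac43\ln2<1$, the third point of Proposition \ref{prop:bounds} applies for small $\theta$. \qed

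\end{document}
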